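# A short proof of the large deviation theorem for occupancy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupuis, Nuzman and Whiting proved a sample path large deviation principle for balls thrown into urns, and solved the resulting variational problem. We give short, self-contained proofs of both results for all initial and terminal conditions. A coupling removes the difficulty caused by vanishing transition probabilities. One scalar inequality and one penalized finite-dimensional maximization replace the calculus of variations.

## 1. The theorems

Fix $\beta>0$ and an integer $I\ge0$, and put $L=I+1$. Balls are thrown independently and uniformly into $n$ urns. The *level* of an urn is the minimum of $L$ and its number of balls. Let $\Gamma^n_i(t)$ be the fraction of urns at level $i$ after $\lfloor nt\rfloor$ throws.

Let $S$ be the simplex of probability vectors on $\{0,\dots,L\}$. A *path* is a càdlàg map $\gamma:[0,\beta]\to S$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\gamma\|=\sup_t|\gamma(t)|$. For any path put
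$$
\Theta^\gamma_i(t)=\sum_{j\le i}\bigl(\gamma_j(0)-\gamma_j(t)\bigr)\quad(i<L),\qquad
\Theta^\gamma_L(t)=t-\sum_{i<L}\Theta^\gamma_i(t).
$$
Thus $\Theta_i^\gamma$ records the balls that have landed in urns at level $i$. We have $\gamma=\gamma(0)+M\Theta^\gamma$, where $Me_i=e_{i+1}-e_i$ for $i<L$ and $Me_L=0$.

A path is *valid* if every $\Theta_i^\gamma$ is nondecreasing. These functions sum to $t$, so they are then Lipschitz, and $\theta=\dot\Theta^\gamma$ lies in $S$ almost everywhere. The valid paths form a closed convex set $V$ of $2$-Lipschitz functions, so $V$ is compact. Define
$$
J(\gamma)=\int_0^\beta D(\theta(t)\,\|\,\gamma(t))\,dt\quad(\gamma\in V),\qquad J=\infty\text{ off }V,
$$
where $D(x\|y)=\sum_i x_i\log(x_i/y_i)$ is relative entropy. Since $D$ is jointly convex, $J$ is convex.

**Theorem 1.** *Let $\Gamma^n(0)$ be deterministic and converge to $\alpha\in S$. For every open set $G$ and closed set $B$ of paths, in the uniform topology,*
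$$
\begin{aligned}
\liminf_n \tfrac1n\log P(\Gamma^n\in G)&\ge-\inf\{J(\gamma):\gamma\in G,\ \gamma(0)=\alpha\},\\
\limsup_n \tfrac1n\log P(\Gamma^n\in B)&\le-\inf\{J(\gamma):\gamma\in B,\ \gamma(0)=\alpha\}.
\end{aligned}
$$
*For compact $S_0\subset S$ and $a<\infty$, the set $\{\gamma:J(\gamma)\le a,\ \gamma(0)\in S_0\}$ is compact.*

The same assertions follow in the coarser Skorokhod topology, which gives Theorem 2.2 of [DNW]. Applying the bounds to sets defined by $\gamma(\beta)$ shows that $\Gamma^n(\beta)$ satisfies the large deviation principle with rate function
$$
\mathcal J(\omega)=\inf_{A(\omega)}J,\qquad A(\omega)=\{\gamma\in V:\gamma(0)=\alpha,\ \gamma(\beta)=\omega\}.
$$
As usual, $\inf\emptyset=\infty$.

To evaluate $\mathcal J$, think of an urn with initial level $K$ that receives $N$ balls. Let $F(\omega)$ be the set of laws $\pi$ of pairs $(K,N)$ of nonnegative integers such that
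$$
K\sim\alpha,\qquad (K+N)\wedge L\sim\omega,\qquad EN=\beta .
$$
With $\mathcal P_j(s)=e^{-s}s^j/j!$, put
$$
p(k,j)=\alpha_k\mathcal P_j(\beta),\qquad H(\pi)=D(\pi\|p)=\sum_{k:\,\alpha_k>0}\alpha_kD\bigl(\pi_{(k)}\|\mathcal P(\beta)\bigr),
$$
where $\pi_{(k)}$ is the law of $N$ given $K=k$.

Give the $N$ balls independent uniform arrival times in $[0,\beta]$, and let $N_t$ count the arrivals by time $t$. The *thinning path* of $\pi$ is
$$
\gamma^\pi(t)=\text{the law of }(K+N_t)\wedge L .
$$

Finally, for $\rho>0$ and $w\in\mathbb R^{L+1}$, extended by $w_i=w_L$ for $i>L$, define
$$
h_i(t)=\sum_{l\ge0}e^{w_{i+l}}\frac{(\rho(\beta-t))^l}{l!},\qquad
\Phi_\omega(w,\rho)=\langle w,\omega\rangle+\beta(1+\log\rho)-\sum_{k\le L}\alpha_k\log h_k(0).
$$

**Theorem 2.** *For all $\alpha,\omega\in S$,*
$$
\mathcal J(\omega)=\inf_{F(\omega)}H=\sup_{w,\rho}\Phi_\omega(w,\rho).
$$
*In particular, $\mathcal J$ is convex. If this value is finite, then $H$ has a unique minimizer $\pi^*$ on $F(\omega)$, and its thinning path minimizes $J$ on $A(\omega)$.*

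Section 5 reads off the explicit formulas and Euler–Lagrange equations stated in Theorems 2.5–2.8 of [DNW].

## 2. Previous work and what is new

**Known results.** The case $I=0$ is credited in [DNW] to unpublished work of Weiss. Boucheron, Gamboa and Léonard [2] treated the untruncated occupancy process. Theorem 1, the entropy formula for $\mathcal J$ and the minimizing paths are due to [DNW]. Zhang and Dupuis [11] extended the theory to other allocation rules, and studied the associated Hamilton–Jacobi equations in [5]. A textbook account by the weak convergence method is in [3, Chapter 7].

There are two difficulties.

The first is that transition probabilities vanish on the boundary of $S$, where the process may start. The proof in [DNW] quotes general theorems for the upper bound and the interior lower bound. It then leaves the boundary using polynomial estimates on perturbed paths, a control representation, and an explicit control on a short initial interval. General results for vanishing rates [10, 4, 1] also construct an escape from the boundary and estimate its cost. Patterson and Renger [8] avoid this step by assuming sufficiently random initial conditions.

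The second is the variational problem, which takes up about half of [DNW]. That proof separates polynomial, exponential and reducible cases, and obtains Lagrange multipliers by truncation. It then constructs extremals and proves their minimality by a first variation and an approximation argument.

**What is new.** The contribution is the proof, which has two steps that I have not seen used for this problem.

1. *No escape from the boundary is needed.* Throwing the same balls into two systems makes the whole trajectory a $1$-Lipschitz function of the initial condition. We can therefore move a deterministic initial condition into the interior at no cost in probability.
2. *All endpoints are treated at once.* A quadratic penalty makes the supremum of $\Phi_\omega$ attained. Removing the penalty produces the optimal law and the optimal path together. The proof of Theorem 2 needs no classification of endpoints, irreducibility assumption or variation of paths.

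The remaining ingredients are standard. Exponential martingales and changes of measure to independent steps are classical; see [6] for a recent use of the latter for urns with strictly positive transition probabilities. The factorization $g_ih_i$ below is the usual one for Doob transforms and Schrödinger bridges [7]. Its connection with binomial thinning is also known; see, for example, [9].

We invoke no large deviation, control representation or duality theorem. The proofs use only elementary analysis and the inequalities of Jensen, Markov, Chebyshev and Kolmogorov.

## 3. Proof of Theorem 1

Put $r=\lfloor n\beta\rfloor$. Let $Y_m$ be the level of the urn that receives ball $m$, just before that throw. Then
$$
P(Y_m=i\mid Y_1,\dots,Y_{m-1})=\Gamma^n_i\bigl(\tfrac{m-1}n\bigr),\qquad
\Gamma^n(t)=\Gamma^n(0)+\frac1n\sum_{m\le nt}Me_{Y_m}. \tag{1}
$$

### Compactness and the upper bound

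For $v\in C^1([0,\beta];\mathbb R^{L+1})$ and any path $\gamma$, set
$$
J_v(\gamma)=\langle v(\beta),\Theta^\gamma(\beta)\rangle-\int_0^\beta\bigl(\langle\dot v,\Theta^\gamma\rangle+\log\langle e^v,\gamma\rangle\bigr)\,dt ,
$$
where $e^v$ is taken componentwise. This is a Lipschitz function of $\gamma$. For $\gamma\in V$, integration by parts gives
$$
J_v(\gamma)=\int_0^\beta\bigl(\langle v,\theta\rangle-\log\langle e^v,\gamma\rangle\bigr)\,dt. \tag{2}
$$

We claim that $J=\sup_vJ_v$ on $V$. By Jensen's inequality, the integrand in (2) is at most $D(\theta\|\gamma)$. Conversely, (2) is continuous in $v\in L^1$, so the supremum may be taken over bounded measurable $v$. For $e^{v_i}=(\theta_i+\varepsilon)/(\gamma_i+\varepsilon)$, the integrand is at least
$$
\sum_i\theta_i\log\frac{\theta_i}{\gamma_i+\varepsilon}-\log\bigl(1+(L+1)\varepsilon\bigr).
$$
This is bounded for each $\varepsilon$ and increases to $D(\theta\|\gamma)$ as $\varepsilon\downarrow0$. Monotone convergence proves the claim. Hence $J$ is lower semicontinuous on the compact set $V$, which proves the compactness assertion.

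By (1), the product
$$
\prod_{m\le r}\frac{\exp v_{Y_m}(m/n)}{\langle e^{v(m/n)},\Gamma^n((m-1)/n)\rangle}
$$
has mean $1$. Since $\Theta^{\Gamma^n}(t)$ is within $1/n$ of $n^{-1}\sum_{m\le nt}e_{Y_m}$, summation by parts shows that the logarithm of this product is $nJ_v(\Gamma^n)+O(1)$, with a deterministic error bound. Markov's inequality gives
$$
\limsup_n\tfrac1n\log P(\|\Gamma^n-\gamma\|<\delta)\le-J_v(\gamma)+\delta\operatorname{Lip}(J_v). \tag{3}
$$

Let $B$ be closed and let $a<\inf\{J(\gamma):\gamma\in B,\ \gamma(0)=\alpha\}$. Every $\gamma\in V$ is the center of an open ball $U$ with
$$
\limsup_n\tfrac1n\log P(\Gamma^n\in B\cap U)\le-a .
$$
Indeed, if $\gamma\notin B$ or $\gamma(0)\ne\alpha$, the probability is eventually zero for a small ball. Otherwise, choose $v$ with $J_v(\gamma)>a$ and use (3).

Finitely many of these balls cover $V$. Their union contains $\Gamma^n$ for all large $n$, because $\Gamma^n$ is within $2/n$ of its linear interpolation, which is valid. The upper bound follows.

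### The lower bound

It suffices to show that, if $\gamma\in V$ and $\Gamma^n(0)\to\gamma(0)$, then
$$
\liminf_n\tfrac1n\log P(\|\Gamma^n-\gamma\|<\delta)\ge-J(\gamma)\qquad\text{for every }\delta>0. \tag{4}
$$

**Interior paths.** Suppose first that $\gamma_i(t)\ge c>0$ for all $i$ and $t$, and take $\delta<c/2$. Let $\theta^m$ and $\gamma^m$ be the averages of $\theta$ and $\gamma$ over $[(m-1)/n,m/n]$. For a word $y\in\{0,\dots,L\}^r$, put
$$
Q(y)=\prod_{m\le r}\theta^m_{y_m},\qquad
\Lambda(y)=\sum_{m\le r}\log\frac{\theta^m_{y_m}}{\gamma^m_{y_m}},\qquad
\Gamma^y(t)=\Gamma^n(0)+\frac1n\sum_{m\le nt}Me_{y_m}.
$$

Under the probability law $Q$ the letters are independent, and
$$
E_Q\Gamma^y(m/n)=\gamma(m/n)+\Gamma^n(0)-\gamma(0).
$$
Kolmogorov's maximal inequality therefore gives $\|\Gamma^y-\gamma\|\to0$ in $Q$-probability.

Jensen's inequality gives $E_Q\Lambda=\sum_mD(\theta^m\|\gamma^m)\le nJ(\gamma)$. Also $\operatorname{Var}_Q\Lambda=O(n)$, since $\gamma_i^m\ge c$ and $x\log^2x$ is bounded on $[0,1]$. By Chebyshev's inequality, the set
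$$
T_n=\{y:Q(y)>0,\ \|\Gamma^y-\gamma\|<\delta,\ \Lambda(y)\le n(J(\gamma)+\delta)\}
$$
satisfies $Q(T_n)\to1$.

For $y\in T_n$ and large $n$, the path $\Gamma^y$ stays in $S$, and $|\Gamma^y((m-1)/n)-\gamma^m|\le2\delta$. By (1),
$$
P(Y=y)=\prod_{m\le r}\Gamma^y_{y_m}\bigl(\tfrac{m-1}n\bigr)\ge(1-2\delta/c)^r\,e^{-\Lambda(y)}Q(y).
$$
Summing over $T_n$ bounds the left side of (4) below by $-J(\gamma)-\delta+\beta\log(1-2\delta/c)$. That left side is nondecreasing in $\delta$, so letting $\delta\downarrow0$ proves (4) for interior paths.

**All paths.** Consider two systems $\Gamma^n,\tilde\Gamma^n$ of $n$ urns. Label the urns so that the initial levels agree at all but $\frac n2|\Gamma^n(0)-\tilde\Gamma^n(0)|$ labels. Send each ball to the same label in both systems. Levels that agree initially then agree forever, so
$$
\|\Gamma^n-\tilde\Gamma^n\|\le|\Gamma^n(0)-\tilde\Gamma^n(0)|. \tag{5}
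$$

The constant path $z=(1,\dots,1)/(L+1)$ is valid, with rate $e_L$ and cost $\beta\log(L+1)$. Given $\gamma\in V$ and $0<\varepsilon<1$, the valid path $\tilde\gamma=(1-\varepsilon)\gamma+\varepsilon z$ is interior, and
$$
\|\tilde\gamma-\gamma\|\le2\varepsilon,\qquad J(\tilde\gamma)\le J(\gamma)+\varepsilon\beta\log(L+1).
$$
Choose initial conditions $\tilde\Gamma^n(0)\to\tilde\gamma(0)$. By (5), $\|\Gamma^n-\tilde\Gamma^n\|\le3\varepsilon$ for large $n$. If $6\varepsilon\le\delta$, it follows that
$$
P(\|\Gamma^n-\gamma\|<\delta)\ge P(\|\tilde\Gamma^n-\tilde\gamma\|<\varepsilon).
$$
Apply the interior case to the right side and let $\varepsilon\downarrow0$. This proves (4) and Theorem 1. ∎

## 4. Proof of Theorem 2

We use the scalar inequality
$$
x\log(x/y)\ge x\log u+x-uy\qquad(x,y\ge0,\ u>0), \tag{6}
$$
which follows from $\log s\le s-1$ and is an equality when $x=uy$. To each $(w,\rho)$ associate the probability law
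$$
q(k,j)=\frac{\alpha_k}{h_k(0)}\,e^{w_{k+j}}\frac{(\rho\beta)^j}{j!}. \tag{7}
$$

**Lemma 3.** *For every $(w,\rho)$ and $\omega\in S$, we have $H\ge\Phi_\omega(w,\rho)$ on $F(\omega)$ and $J\ge\Phi_\omega(w,\rho)$ on $A(\omega)$. If $q\in F(\omega)$, then $\gamma^q\in A(\omega)$ and*
$$
H(q)=J(\gamma^q)=\Phi_\omega(w,\rho).
$$

*Proof.* On the support of $p$, we have $\log(q/p)(k,j)=w_{k+j}+j\log\rho+\beta-\log h_k(0)$. Hence
$$
H(\pi)=D(\pi\|q)+\Phi_\omega(w,\rho)\qquad(\pi\in F(\omega)),
$$
which proves both assertions about $H$.

The definition of $h$ gives $\dot h_i=-\rho h_{i+1}$, $h_i(\beta)=e^{w_i}$, and $h_i=h_L$ for $i\ge L$. Put $u_i=\rho h_{i+1}/h_i$, so that $u_i=\rho$ for $i\ge L$. Along a valid path, $\dot\gamma=M\theta$ yields
$$
\frac d{dt}\sum_{i\le L}\gamma_i\log h_i=\sum_{i\le L}\Bigl(\theta_i\log\frac{u_i}\rho-u_i\gamma_i\Bigr).
$$
By (6), almost everywhere,
$$
D(\theta\|\gamma)\ge1+\log\rho+\frac d{dt}\sum_{i\le L}\gamma_i\log h_i .
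$$
Integration gives $J(\gamma)\ge\Phi_\omega(w,\rho)$ on $A(\omega)$, with equality if $\theta_i=u_i\gamma_i$ for all $i\le L$.

Now suppose $q\in F(\omega)$. The path $\gamma=\gamma^q$ has the required endpoints, and it remains to show that $\dot\Theta^\gamma_i=u_i\gamma_i$. Under $q$,
$$
P(K=k,\ N_t=j,\ N-N_t=l)=\frac{\alpha_k}{h_k(0)}\frac{(\rho t)^j}{j!}\;e^{w_{k+j+l}}\frac{(\rho(\beta-t))^l}{l!}.
$$
Put $g_{-1}=0$ and $g_i(t)=\sum_{k\le i\wedge L}\frac{\alpha_k}{h_k(0)}\frac{(\rho t)^{i-k}}{(i-k)!}$. Summing the last display gives, for all $i\ge0$,
$$
P(K+N_t=i)=g_ih_i,\qquad E[N-N_t;\,K+N_t=i]=(\beta-t)\,u_i\,g_ih_i .
$$
Since $\dot g_i=\rho g_{i-1}$, the first identity gives $\dot\gamma_i=\rho g_{i-1}h_i-\rho g_ih_{i+1}$ for $i<L$. Telescoping gives $\dot\Theta^\gamma_i=u_i\gamma_i$ for $i<L$.

Since $E(N-N_t)=\beta-t$, summing the second identity gives $\sum_{i\le L}u_i\gamma_i=1$. Thus $\dot\Theta^\gamma_L=u_L\gamma_L$ as well. ∎

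*Proof of Theorem 2.* Put $\Phi^*=\sup\Phi_\omega$. By Lemma 3, both infima are at least $\Phi^*$, so we may assume $\Phi^*<\infty$.

Write $|w|_2$ for the Euclidean norm on $\mathbb R^{L+1}$. Since $h_k(0)\ge e^{\rho\beta+\min_i w_i}$,
$$
\Phi_\omega(w,\rho)\le2|w|_2+\beta(1+\log\rho-\rho).
$$
For $\varepsilon>0$, the smooth function $\Phi_\omega(w,\rho)-\frac\varepsilon2|w|_2^2$ therefore attains its maximum at some $(w^\varepsilon,\rho^\varepsilon)$ with $\rho^\varepsilon>0$. Its value at $(0,1)$ is $0$. Hence $\varepsilon|w^\varepsilon|_2^2\le2\Phi^*$, and so $\varepsilon w^\varepsilon\to0$ as $\varepsilon\downarrow0$.

Let $q^\varepsilon$ be the corresponding law (7). Direct differentiation gives
$$
\partial_{w_i}\Phi_\omega=\omega_i-q\bigl((K+N)\wedge L=i\bigr),\qquad
\rho\,\partial_\rho\Phi_\omega=\beta-E_qN .
$$
Stationarity thus says exactly that $q^\varepsilon\in F(\omega^\varepsilon)$, where $\omega^\varepsilon=\omega-\varepsilon w^\varepsilon\to\omega$. By Lemma 3, applied to $\omega^\varepsilon$,
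$$
H(q^\varepsilon)=J(\gamma^{q^\varepsilon})=\Phi_\omega(w^\varepsilon,\rho^\varepsilon)-\varepsilon|w^\varepsilon|_2^2\le\Phi^*. \tag{8}
$$

Summing (6) with $x=q^\varepsilon(k,j)$, $y=p(k,j)$ and $u=\sqrt{j!}$ gives
$$
\tfrac12E_{q^\varepsilon}\log N!\le\Phi^*+\sum_{j\ge0}\beta^j/\sqrt{j!}<\infty .
$$
Since $(\log j!)/j\to\infty$, the variable $N$ is uniformly integrable under these laws. Along a sequence $\varepsilon\downarrow0$, they therefore converge in $\ell^1$ to a law $\pi^*$, and their means converge too. Thus $\pi^*\in F(\omega)$.

Fatou's lemma, applied to the nonnegative terms $q^\varepsilon\log(q^\varepsilon/p)-q^\varepsilon+p$, gives $H(\pi^*)\le\Phi^*$. Moreover,
$$
\|\gamma^{q^\varepsilon}-\gamma^{\pi^*}\|\le|q^\varepsilon-\pi^*|\to0 .
$$
Hence $\gamma^{\pi^*}\in A(\omega)$, and (8) and lower semicontinuity give $J(\gamma^{\pi^*})\le\Phi^*$. Both infima are therefore attained and equal $\Phi^*$. The minimizer $\pi^*$ is unique because $F(\omega)$ is convex and $H$ is strictly convex where finite. ∎

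## 5. The explicit formulas

Both theorems are now proved. This section puts Theorem 2 into the forms used in [DNW].

### Where the rate function is finite

Put
$$
\Delta_i=\sum_{j\le i}(\alpha_j-\omega_j)\quad(i<L),\qquad \Delta_L=\beta+\sum_kk\alpha_k-\sum_ii\omega_i .
$$
Every path from $\alpha$ to $\omega$ has $\Theta^\gamma(\beta)=\Delta$, and the straight line has $\Theta^\gamma(t)=t\Delta/\beta$. So $A(\omega)$ is nonempty exactly when $\Delta\ge0$. This is the feasibility condition of [DNW]. For $\pi\in F(\omega)$,
$$
\Delta_i=\pi(K\le i<K+N)\quad(i<L),\qquad \Delta_L=E_\pi(K+N-L)^+. \tag{9}
$$

*The value $\mathcal J(\omega)$ is finite if and only if $\Delta\ge0$ and either $\Delta_L=0$ or $\omega_L>0$.*

Necessity follows from (9). For sufficiency, take the quantile coupling of $K\sim\alpha$ and $X\sim\omega$, which has $K\le X$. Put $N=X-K+Z$, where $Z$ is a bounded nonnegative integer variable of mean $\Delta_L$ that vanishes off $\{X=L\}$. The law of $(K,N)$ is in $F(\omega)$ and has finite support, hence finite cost.

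This makes a small correction to [DNW], which states that $F(\omega)$ is nonempty for all feasible data. When $\omega_L=0<\Delta_L$, for instance when $\alpha=\omega=e_0$, the set is empty and every path in $A(\omega)$ has infinite cost.

From now on assume $\mathcal J(\omega)<\infty$. Write $\gamma=\gamma^{\pi^*}$, let $\theta$ be its rate, and take limits along the sequence used in Section 4.

### Poisson tails and the Euler–Lagrange equations

For $i<L$,
$$
\gamma^\pi_i(t)=\sum_{k\le i}\ \sum_{j\ge i-k}\pi(k,j)\binom j{i-k}(t/\beta)^{i-k}(1-t/\beta)^{j-i+k}. \tag{10}
$$
On compact subsets of $(0,\beta)$, each $t$-derivative of the coefficient of $\pi(k,j)$ is bounded uniformly in $j$. Hence $\gamma^{q^\varepsilon}\to\gamma$ there with all derivatives.

There is $\rho\ge0$ such that
$$
\theta_L=\rho\gamma_L,\qquad (j+1)\,\pi^*(k,j+1)=\rho\beta\,\pi^*(k,j)\quad(k+j\ge L). \tag{11}
$$
Indeed, both identities hold for $q^\varepsilon$ with $\rho^\varepsilon$, and the first gives $\rho^\varepsilon\omega_L^\varepsilon\le1$. If $\omega_L>0$, we can therefore take a limit point of $\rho^\varepsilon$. If $\omega_L=0$, then $\Delta_L=0$ and all terms in (11) vanish.

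Let $i<L$ and $\Delta_i>0$. By (9), $\pi^*$ has an atom with $k\le i<k+j$, so $\gamma_i,\gamma_{i+1}>0$ on $(0,\beta)$. Also $\theta_i>0$ there, because $\Theta_i^\gamma(t)=P(K\le i<K+N_t)$ is a positive combination of distribution functions of uniform order statistics. The identity $\frac d{dt}\log u_i=u_i-u_{i+1}$, which follows from $\dot h_i=-\rho h_{i+1}$, thus passes to the limit:
$$
\frac d{dt}\log\frac{\theta_i}{\gamma_i}=\frac{\theta_i}{\gamma_i}-\frac{\theta_{i+1}}{\gamma_{i+1}}\qquad(0<t<\beta).
$$
These are the Euler–Lagrange equations of [DNW]. When $\Delta_L>0$, their equations contain the additional term $\frac d{dt}\log(\theta_L/\gamma_L)$, which is zero by (11). When $\Delta_i=0$, the coordinate $\Theta_i$ vanishes throughout $A(\omega)$, and there is no $i$th equation.

### Initially empty urns

Let $\alpha=e_0$ and write $\pi_j^*=\pi^*(0,j)$. By (10),
$$
\gamma_0(t)=\sum_j\pi_j^*(1-t/\beta)^j,\qquad \gamma_i(t)=\frac{(-t)^i}{i!}\gamma_0^{(i)}(t)\quad(i\le I).
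$$
If $\Delta_L=0$, then (9) forces $\pi^*=\omega$, and $\gamma_0$ is a polynomial.

If $\Delta_L>0$, then $\pi_j^*=\omega_j$ for $j\le I$, and (9) and (11) give $\pi_j^*=C\mathcal P_j(\rho\beta)$ for $j>I$, with $C,\rho>0$. The mass and mean constraints read
$$
C\sum_{j>I}\mathcal P_j(\rho\beta)=\omega_L,\qquad C\sum_{j>I}j\,\mathcal P_j(\rho\beta)=\beta-\sum_{j\le I}j\omega_j .
$$
They determine $\rho$ and $C$ uniquely: the ratio of the left sides is a conditional Poisson mean, whose derivative in $\log\rho$ is a positive variance. Substitution gives
$$
\gamma_0(t)=Ce^{-\rho t}+\sum_{j\le I}\bigl(\omega_j-C\mathcal P_j(\rho\beta)\bigr)(1-t/\beta)^j,
$$
$$
\mathcal J(\omega)=\sum_{j\le I}\omega_j\log\frac{\omega_j}{\mathcal P_j(\beta)}+\omega_L\bigl(\log C+(1-\rho)\beta\bigr)+\Bigl(\beta-\sum_{j\le I}j\omega_j\Bigr)\log\rho .
$$
These are formulas (2.5)–(2.9) of [DNW].

### General initial conditions

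For $k\le I$ with $\alpha_k>0$, let $\beta_k$ be the mean of $\pi^*_{(k)}$. Replacing $\pi^*_{(k)}$ by a law with the same mean and the same masses at $0,\dots,I-k$ preserves membership in $F(\omega)$. If $\beta_k>0$, then $D(\cdot\|\mathcal P(\beta))-D(\cdot\|\mathcal P(\beta_k))$ is constant on these laws.

Hence $\pi^*_{(k)}$ solves the corresponding problem for initially empty urns, with parameters $I-k$ and $\beta_k$. Let $\gamma_{k,\cdot}$ be its thinning path on $[0,\beta_k]$, taken to be $e_0$ if $\beta_k=0$. Conditioning on $K$ gives the path in Theorem 2.8 of [DNW]:
$$
\gamma_i(t)=\sum_{k\le i}\alpha_k\,\gamma_{k,i-k}(t\beta_k/\beta)\qquad(i\le I).
$$

Irreducibility is needed only for the product form of $\pi^*$. Assume that $\Delta_{k-1}>0$ whenever $k\ge1$ and $\alpha_k>0$. This follows from irreducibility as used in the proof of [DNW, Lemma A.8].

Put $R(k,i)=(i-k)!\,\pi^*(k,i-k)$ for $i\ge k$. Taking limits in (7) gives
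$$
R(k,i)R(k',i')=R(k,i')R(k',i)\qquad(k,k'\le i\wedge i'). \tag{12}
$$
If $R(k,i)>0$ and $k\ge1$, then (9) supplies $k'<k\le i'$ with $R(k',i')>0$. By (12), $R(k',i)>0$. Repeating this step gives $R(0,i)>0$.

For each $k$ with $\alpha_k>0$, choose $i_k$ with $R(k,i_k)>0$, and put $a_k=R(k,i_k)/R(0,i_k)>0$ and $b_i=R(0,i)$. Then (12) and (11) give
$$
\pi^*(k,j)=a_kb_{k+j}/j!,\qquad b_{i+1}=\rho\beta\,b_i\quad(i\ge L).
$$
Rescaling the constants gives the two forms stated after Theorem 2.7 of [DNW]:

- If $\Delta_L>0$, then $\pi^*_{(k)}(j)=C_k\mathcal P_j(\rho\beta)W_{k+j}$, with $W_i=1$ for $i\ge L$.
- If $\Delta_L=0$, then $\pi^*_{(k)}(j)=D_k\mathcal P_j(\beta)W_{k+j}$, with $W_i=0$ for $i>L$.

## References

[DNW] P. Dupuis, C. Nuzman and P. Whiting, Large deviation asymptotics for occupancy problems, *Ann. Probab.* 32 (2004), 2765–2818. arXiv:math/0410174.

[1] A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger, Large deviations for Markov jump processes with uniformly diminishing rates. arXiv:2102.13040.

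[2] S. Boucheron, F. Gamboa and C. Léonard, Bins and balls: large deviations of the empirical occupancy process, *Ann. Appl. Probab.* 12 (2002), 607–636.

[3] A. Budhiraja and P. Dupuis, *Analysis and Approximation of Rare Events*, Springer, 2019.

[4] P. Dupuis, K. Ramanan and W. Wu, Large deviation principle for finite-state mean field interacting particle systems. arXiv:1601.06219.

[5] P. Dupuis and J. X. Zhang, Explicit solutions for a class of nonlinear PDEs that arise in allocation problems, *SIAM J. Math. Anal.* 39 (2008).

[6] S. Franchini, Large deviations for generalized Pólya urns with non-binary increments. arXiv:2506.22234.

[7] C. Léonard, On the convexity of the entropy along entropic interpolations. arXiv:1310.1274.

[8] R. I. A. Patterson and D. R. M. Renger, Large deviations of jump process fluxes, *Math. Phys. Anal. Geom.* 22 (2019).

[9] Y. Shenfeld, R. Baptista and S. Peluchetti, Binomial flows: denoising and flow matching for discrete ordinal data. arXiv:2605.00360.

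[10] A. Shwartz and A. Weiss, Large deviations with diminishing rates, *Math. Oper. Res.* 30 (2005).

[11] J. X. Zhang and P. Dupuis, Large-deviation approximations for general occupancy models, *Combin. Probab. Comput.* 17 (2008).
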